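\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

\title{Semi-discrete minimizing movements through duality: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Garc\'ia Trillos and Morales: on the product of $\R^d$ and a finite weighted graph, the JKO scheme for the relative entropy and a static transport--exchange cost converges, along subsequences, to a solution of a reaction-diffusion system that obeys a maximum principle. We construct each step of the scheme from a concave problem for one potential. Truncating the potential gives the maximum principle, one first variation gives the discrete equation, and completing a square shows that the result is the unique JKO minimizer. No theorem of optimal transport is used, and neither is the Aubin--Lions theorem.
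\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a finite set with symmetric weights $K:\G\times\G\to[0,\infty)$, and let $X:=\R^d\times\G$. Given potentials $V:X\to\R$ and $W:\R^d\to\R$, we consider the system
\begin{equation}\label{eq:PDE}
\partial_t f_g=\Delta f_g+\divv(f_g\nabla V_g)-\sum_{g'\in\G}\big[\log f_g+V_g-\log f_{g'}-V_{g'}\big]K(g,g')e^{-W},\qquad g\in\G.
\end{equation}
Here $f_g=f(\cdot,g)$, and $\nabla$, $\divv$ and $\Delta$ act on $x\in\R^d$. Mass diffuses in each copy of $\R^d$ and passes between copies along the edges of the graph.

Garc\'ia Trillos and Morales \cite{GTM}, motivated by neural architecture search, interpreted \eqref{eq:PDE} as a gradient flow of the entropy relative to $e^{-V}$. Their main theorem says that the minimizing movement (JKO) scheme for this entropy, driven by a static cost that charges for both transport and exchange, converges along subsequences to a weak solution of \eqref{eq:PDE}. It also says that the bounds $\lambda e^{-V}\le f\le\Lambda e^{-V}$ are preserved.

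Their proof, which to our knowledge is the only one in the literature, is in the line of \cite{FG,Mor}. Optimal transport--exchange pairs and JKO minimizers are obtained by the direct method, and transport maps from Brenier's theorem. Perturbations near Lebesgue points give three variational inequalities, one of them by an argument imported from \cite{FG}. These lead in turn to the barriers, a bound on displacements, the positivity of the transported density, and the Euler--Lagrange equations. The limit is then taken with the Aubin--Lions theorem, after an estimate of time translates in a negative Sobolev space.

We take as unknown the potential $\phi=\log f+V$ of the new iterate, and we prove the maximum principle first, before anything is known to exist. Existence, regularity and the Euler--Lagrange equation then follow quickly, and no transport plan is ever perturbed. Apart from basic measure theory and calculus in Sobolev spaces, the proof uses only the theorems of Arzel\`a--Ascoli, Rademacher and Banach--Alaoglu.

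\subsection{Motivation from Euclidean space: the dual of a JKO step}

When $\G$ has one node, the scheme is that of Jordan, Kinderlehrer and Otto \cite{JKO}. The problem dual to one step from a density $f$ is to maximize
\begin{equation}\label{eq:EuclDual}
\int_{\R^d}(Q\phi)f\,dx-\int_{\R^d}e^{\phi-V}dx,\qquad Q\phi(x):=\inf_y\Big\{\phi(y)+\frac{|x-y|^2}{2\tau}\Big\},
\end{equation}
and the new density is $e^{\phi-V}$. Two classical devices apply to such problems. Replacing $\phi$ by its double transform $-Q(-Q\phi)\le\phi$ makes a maximizing sequence equicontinuous. The first variation at a maximizer then produces a transport map, as in Gangbo's proof of the polar factorization theorem \cite{Gan}.

The works closest to ours in method are those of Jacobs, Kim and Tong, who analyze the JKO scheme through its dual, both without a source term \cite{JKT1} and with one \cite{JKT2}, and prove comparison principles and convergence. L\'eger and Sylvestre \cite{LS} trace comparison principles of this kind to the behavior of dual functionals under pointwise maxima and minima. Our truncation is an elementary instance of that idea. We borrow these ideas but none of the results.

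On a graph, a discrete Dirichlet energy is subtracted from \eqref{eq:EuclDual}. The double transform acts on each node separately and may increase this energy, so it need not improve a competitor. The observation behind our proof is that truncation removes this obstacle. It never increases the Dirichlet energy, and it confines $\phi$ to $[\log\lambda,\log\Lambda]$. On that range, for small $\tau$, the exponential term dominates the coupling and the double transform is again an improvement.

\subsection{Outline}
Section \ref{sec:setting} describes the scheme and states the theorem. In section \ref{sec:step} we solve one step of the scheme, and in section \ref{sec:conv} we let the time step go to zero. These two sections contain the whole proof. Section \ref{sec:summary} closes with some comments.

\section{Semi-discrete transport and the minimizing movement scheme}\label{sec:setting}

\subsection{Assumptions and some operators on graphs}

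We write $\int_XF:=\sum_g\int_{\R^d}F_g\,dx$ and identify an absolutely continuous measure with its density. Regularity of a function on $X$ refers to the variable $x$. The set of probability measures on $X$ with finite second moment is $\PP_2(X)$.

\begin{assumption}\label{ass}
The function $V$ is differentiable, $W$ is measurable, and $f_0$ is a probability density on $X$. For some positive constants $\lambda,\Lambda,\lambda',\Lambda'$,
\begin{gather}
\lambda'e^{-W}\le e^{-V}\le\Lambda'e^{-W},\qquad \int_{\R^d}|x|^2e^{-W}dx<\infty,\qquad\int_X|\nabla V|^2e^{-V}<\infty,\label{eq:VW}\\
\lambda e^{-V}\le f_0\le\Lambda e^{-V}.\label{eq:barriers}
\end{gather}
\end{assumption}

In particular $e^{-V}$ and $e^{-W}$ are integrable, and every probability density obeying the bounds \eqref{eq:barriers} lies in $\PP_2(X)$.

For $h,k:\R^d\times\G\times\G\to\R$ and $\phi:X\to\R$ let
\begin{gather*}
\langle h,k\rangle:=\sum_{g,g'}\int_{\R^d}h_{gg'}k_{gg'}K(g,g')e^{-W}dx,\qquad\|h\|^2:=\langle h,h\rangle,\\
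(\delta\phi)_{gg'}:=\phi_g-\phi_{g'},\qquad (L\phi)_g:=\sum_{g'}(\phi_g-\phi_{g'})K(g,g')e^{-W}.
\end{gather*}
Suppose that $h$ is antisymmetric in $(g,g')$ with $\|h\|<\infty$, and that $\zeta,\phi$ are bounded. Exchanging $g$ and $g'$ gives
\begin{equation}\label{eq:parts}
\sum_{g,g'}\int_{\R^d}\zeta_gh_{gg'}K(g,g')e^{-W}dx=\frac12\langle\delta\zeta,h\rangle,\qquad\int_X\zeta L\phi=\frac12\langle\delta\zeta,\delta\phi\rangle=\int_X\phi L\zeta.
\end{equation}

\subsection{The static cost and the main result}

Fix $\tau>0$ and put $c(x,y):=|x-y|^2/(2\tau)$. Following \cite{GTM}, for $\mu,\sigma\in\PP_2(X)$ we call $(\gamma,h)$ \emph{admissible}, and write $(\gamma,h)\in ADM(\mu,\sigma)$, if $\gamma=\{\gamma_g\}_g$ is a family of positive measures on $\R^d\times\R^d$, $h$ is antisymmetric with $\|h\|<\infty$, and
\begin{equation}\label{eq:adm}
\pi_{1\sharp}\gamma_g=\mu_g,\qquad\pi_{2\sharp}\gamma_g=\sigma_g+\tau\sum_{g'}h_{gg'}K(g,g')e^{-W}\qquad\text{for all }g\in\G.
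\end{equation}
The static cost is
\[
\A^\tau(\mu,\sigma):=\inf_{ADM(\mu,\sigma)}C_\tau(\gamma,h),\qquad C_\tau(\gamma,h):=\sum_g\int c\,d\gamma_g+\frac\tau4\|h\|^2,
\]
with $\inf\emptyset=+\infty$. The relative entropy is $\EE(\sigma):=\int_X\sigma(\log\sigma+V)$ if $\sigma$ has a density, and $+\infty$ otherwise. It is well defined because the integrand is at least $-e^{-V}$. The scheme is
\begin{equation}\label{eq:JKO}
f_0^\tau:=f_0,\qquad f_n^\tau\in\operatorname*{arg\,min}_{\sigma\in\PP_2(X)}\big\{\EE(\sigma)+\A^\tau(f_{n-1}^\tau,\sigma)\big\},\qquad f^\tau(t):=f^\tau_{\lceil t/\tau\rceil}.
\end{equation}

\begin{definition}
A \emph{weak solution} of \eqref{eq:PDE} starting at $f_0$ is a weakly continuous curve of densities $f(t)\in\PP_2(X)$, $t\ge0$, such that $f(0)=f_0$ and
\begin{equation}\label{eq:weak}
\int_X\zeta f(s)-\int_X\zeta f(r)=\int_r^s\!\!\int_X\Big[(\Delta\zeta-\nabla V\cdot\nabla\zeta)f(t)-(\log f(t)+V)L\zeta\Big]dt
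\end{equation}
for all $0\le r\le s$ and $\zeta\in C_c^\infty(X)$.
\end{definition}

The following is the main theorem of \cite[Section 2.5]{GTM}. The uniqueness of the iterates and the global form of the convergence are small additions.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the iterates \eqref{eq:JKO} exist and are unique for all small $\tau$. Given $\tau_k\downarrow0$, there are a subsequence and a weak solution $f$ of \eqref{eq:PDE} starting at $f_0$ with the following properties, for all $t_F>0$.
\begin{itemize}
\item[i.] $\int_0^{t_F}\int_X|f^{\tau_k}-f|^2e^V\,dt\to0$. In particular, $f^{\tau_k}\to f$ in $L^2(0,t_F;L^2_{loc}(X))$.
\item[ii.] For every $t\ge0$, $\lambda e^{-V}\le f(t)\le\Lambda e^{-V}$ almost everywhere in $X$.
\item[iii.] $f\in L^2(0,t_F;W^{1,2}(X,e^W))$, that is, $\int_0^{t_F}\int_X(f^2+|\nabla f|^2)e^W\,dt<\infty$. The same holds without the weight whenever $e^{-V}\in W^{1,2}(X)$, for instance when $W$ is bounded below.
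\end{itemize}
\end{theorem}

\begin{remark}\textbf{(Comparison with the printed statement)}
Three points in the text of \cite{GTM} need correction or interpretation.

(a) The reaction term is printed there with a plus sign, in the equation and in its weak form. The constraint \eqref{eq:adm} and the optimality condition $h=\delta(\log f+V)$, both found in \cite{GTM}, give the minus sign of \eqref{eq:PDE}. The limit cannot solve both versions unless $f_0e^V$ agrees on neighboring nodes.

(b) The displayed definition of $C_\tau$ there places the transport term inside the sum over $g'$. We count it once, as the proofs in \cite{GTM} do.

(c) The hypothesis $W\in W^{1,2}(\R^d)$ made there has to be read locally, since it contradicts $\int|x|^2e^{-W}dx<\infty$. We do not need it. Also, the conclusion is written with $W^{1,2}(X)$, whereas the Sobolev estimate in \cite[Section 5]{GTM} carries the weight $e^W$. Item iii gives the weighted statement always, and the unweighted one for exactly those $V$ for which it is true. Indeed, the normalized density proportional to $e^{-V}$ is fixed by the scheme, so $e^{-V}\in W^{1,2}(X)$ is necessary. This condition does not follow from \eqref{eq:VW}. For example, let $d=5$, let $\chi\ge0$ be a nonzero smooth function supported in the unit ball, and let
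\[
V=W=-2\log\psi,\qquad\psi(x):=e^{-|x|^2}+\sum_{j\ge1}16^j\chi\big(8^j(x-je_1)\big).
\]
Then $\int(|\nabla\psi|^2+|x|^2\psi^2)\,dx<\infty$, while $\int\psi^4dx=\infty$.
\end{remark}

\section{JKO minimizers and maximum principle through duality}\label{sec:step}

Throughout this section $f$ is a probability density with $\lambda e^{-V}\le f\le\Lambda e^{-V}$, and $0<\tau\le\tau_0$, where
\[
a:=\log\lambda,\qquad b:=\log\Lambda,\qquad M:=\frac{b-a}{\lambda\lambda'}\max_g\sum_{g'}K(g,g'),\qquad\tau_0:=\frac1{2M+1}.
\]
For $\phi$ in the space $C_b(X)$ of bounded continuous functions, define
\begin{gather*}
Q\phi_g(x):=\min_{y\in\R^d}\{\phi_g(y)+c(x,y)\},\\
D(\phi):=\int_X(Q\phi)f-H(\phi),\qquad H(\phi):=\int_Xe^{\phi-V}+\frac\tau4\|\delta\phi\|^2.
\end{gather*}
Clearly $\inf\phi\le Q\phi\le\phi$. If $\sup\phi-\inf\phi\le\omega$, then every minimizing $y$ has $c(x,y)\le\omega$, and $Q\phi$ is unchanged when $c$ is replaced by $\min\{c,\omega\}$. Hence $Q\phi$ is Lipschitz with constant $\sqrt{2\omega/\tau}$.

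The functional $H$ is convex. By \eqref{eq:parts}, its derivative at $\phi$ in the direction $\zeta\in C_b(X)$ is $\int_X\zeta\bar f_\phi$, where
\[
\bar f_\phi:=e^{\phi-V}+\tau L\phi.
\]
If $a\le\phi\le b$, then $e^{-W}\le e^{\phi-V}/(\lambda\lambda')$, and therefore
\begin{equation}\label{eq:comparable}
|L\phi|\le Me^{\phi-V},\qquad\tfrac12e^{\phi-V}\le\bar f_\phi\le\tfrac32e^{\phi-V}.
\end{equation}

We begin by maximizing $D$.

\begin{lemma}\label{lem:dual}\textbf{(A maximizer between the barriers)}
The functional $D$ attains its maximum over $C_b(X)$ at a Lipschitz function $\phi$ with $a\le\phi\le b$.
\end{lemma}

\begin{proof}
\textbf{1. Truncation does not decrease $D$.} Let $\phi\in C_b(X)$, $p(s):=\max\{a,\min\{s,b\}\}$ and $\hat\phi:=p(\phi)$. Since $p$ is nondecreasing and $1$-Lipschitz,
\[
p(\phi_g(y))+c(x,y)\ge p\big(\phi_g(y)+c(x,y)\big)\ge p(Q\phi_g(x)),
\]
so $Q\hat\phi\ge p(Q\phi)$. Since $p(s)-s$ is nonincreasing and $Q\phi\le\phi$, we get
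\[
Q\hat\phi-Q\phi\ge p(Q\phi)-Q\phi\ge\hat\phi-\phi.
\]
Moreover $\|\delta\hat\phi\|\le\|\delta\phi\|$ and $e^{\hat\phi}-e^\phi\le e^{\hat\phi}(\hat\phi-\phi)$. Hence
\[
D(\hat\phi)-D(\phi)\ge\int_X(\hat\phi-\phi)\big(f-e^{\hat\phi-V}\big)=\int_X(a-\phi)_+(f-\lambda e^{-V})+\int_X(\phi-b)_+(\Lambda e^{-V}-f)\ge0.
\]

\textbf{2. After truncation, neither does the double transform.} Let $\phi\in C_b(X)$ with $a\le\phi\le b$, and let $\tilde\phi:=-Q(-Q\phi)$, that is,
\[
\tilde\phi_g(y)=\max_x\{Q\phi_g(x)-c(x,y)\}.
\]
This formula shows that $Q\phi\le\tilde\phi\le\phi$ and $Q\tilde\phi\ge Q\phi$. So $\tilde\phi$ takes values in $[a,b]$, and it is Lipschitz with constant $\ell:=\sqrt{2(b-a)/\tau}$. By convexity and \eqref{eq:comparable},
\[
H(\phi)-H(\tilde\phi)\ge\int_X(\phi-\tilde\phi)\bar f_{\tilde\phi}\ge0.
\]
Thus $D(\tilde\phi)\ge D(\phi)$.

\textbf{3. Conclusion.} By steps 1 and 2 there is a maximizing sequence of $\ell$-Lipschitz functions $\phi^j$ with values in $[a,b]$. By Arzel\`a--Ascoli we may assume that it converges pointwise to a function $\phi$ of the same kind. Then $H(\phi^j)\to H(\phi)$ by dominated convergence, and $\limsup_jQ\phi^j\le Q\phi$ pointwise because $Q$ is an infimum. Fatou's lemma, applied to $(b-Q\phi^j)f$, gives $D(\phi)\ge\limsup_jD(\phi^j)$.
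\end{proof}

The next proposition shows that this maximizer solves the JKO step. It is all that we need for the convergence proof.

\begin{proposition}\label{prop:step}\textbf{(One step of the scheme)}
Let $\phi$ be as in Lemma \ref{lem:dual}. Then $f_+:=e^{\phi-V}$ is the unique minimizer of $\EE+\A^\tau(f,\cdot)$ over $\PP_2(X)$. It satisfies $\lambda e^{-V}\le f_+\le\Lambda e^{-V}$, and
\begin{gather}
\int_X\zeta f=\int_X\zeta\big(x+\tau\nabla\phi(x,g),g\big)\,(f_++\tau L\phi)\qquad\text{for all }\zeta\in C_b(X),\label{eq:EL}\\
\EE(f_+)+\frac\tau4\int_X|\nabla\phi|^2f_+\le\EE(f).\label{eq:dissipation}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{1. First variation.} Fix $g$ and a point $x$ where $Q\phi_g$ is differentiable. By Rademacher's theorem almost every $x$ qualifies. If $y$ attains the minimum defining $Q\phi_g(x)$, then $c(\cdot,y)-Q\phi_g$ is minimal at $x$. This forces
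\[
y=T_g(x):=x-\tau\nabla Q\phi_g(x),
\]
so the minimizing point is unique. Let $\zeta\in C_b(X)$ and $\veps\in\R$, and let $y_\veps$ attain the minimum defining $Q(\phi+\veps\zeta)_g(x)$. Using each of $y_\veps$ and $T_g(x)$ as a competitor in the other's problem gives
\[
\veps\zeta_g(y_\veps)\le Q(\phi+\veps\zeta)_g(x)-Q\phi_g(x)\le\veps\zeta_g(T_g(x)).
\]
As $\veps\to0$ the points $y_\veps$ stay bounded and their cluster points minimize $\phi_g+c(x,\cdot)$, so $y_\veps\to T_g(x)$. The difference quotients in $\veps$ are thus bounded by $\sup|\zeta|$ and tend to $\zeta_g(T_g(x))$. By dominated convergence and the maximality of $\phi$,
\[
0=\frac d{d\veps}\Big|_{\veps=0}D(\phi+\veps\zeta)=\sum_g\int_{\R^d}\zeta_g(T_g(x))f_g(x)\,dx-\int_X\zeta\bar f_\phi.
\]
In other words,
\begin{equation}\label{eq:push}
T_{g\sharp}f_g=(f_++\tau L\phi)_g\qquad\text{for all }g\in\G.
\end{equation}
Since $\int_XL\phi=0$, the density $f_+$ has mass one. It obeys the stated bounds because $a\le\phi\le b$, and so it belongs to $\PP_2(X)$.

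The measure in \eqref{eq:push} is absolutely continuous. Hence, for $f_g$-almost every $x$, the Lipschitz function $\phi_g$ is differentiable at $T_g(x)$. As this point minimizes $\phi_g+c(x,\cdot)$,
\begin{equation}\label{eq:inverse}
x=T_g(x)+\tau\nabla\phi_g(T_g(x)).
\end{equation}
Together, \eqref{eq:push} and \eqref{eq:inverse} give \eqref{eq:EL}.

\textbf{2. Minimality.} Let $\sigma\in\PP_2(X)$ have a density and let $(\gamma,h)\in ADM(f,\sigma)$. By \eqref{eq:adm} and \eqref{eq:parts},
\[
\sum_g\int\big[\phi_g(y)-Q\phi_g(x)\big]d\gamma_g=\int_X\phi\,\sigma+\frac\tau2\langle\delta\phi,h\rangle-\int_X(Q\phi)f.
\]
Let $\kappa:=\int_X(Q\phi)f-\frac\tau4\|\delta\phi\|^2$, which does not depend on $(\sigma,\gamma,h)$. Since $\log f_+=\phi-V$, it follows that
\begin{equation}\label{eq:square}
\begin{split}
\EE(\sigma)+C_\tau(\gamma,h)=\kappa&+\int_X\sigma\log\frac\sigma{f_+}+\frac\tau4\|h-\delta\phi\|^2\\
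&+\sum_g\int\big[\phi_g(y)+c(x,y)-Q\phi_g(x)\big]d\gamma_g.
\end{split}
\end{equation}
The three terms after $\kappa$ are nonnegative. For the first this is Jensen's inequality, with equality only if $\sigma=f_+$. All three vanish for
\[
\sigma=f_+,\qquad h=\delta\phi,\qquad\gamma_g=\gamma_g^*:=(\Id,T_g)_\sharp f_g,
\]
and this choice is admissible by \eqref{eq:push}. Therefore $\EE(\sigma)+\A^\tau(f,\sigma)\ge\kappa+\int_X\sigma\log(\sigma/f_+)$, the minimum equals $\kappa$, and $f_+$ is the only minimizer.

\textbf{3. Dissipation.} Since $\A^\tau(f,f)=0$, we have $\EE(f_+)+C_\tau(\gamma^*,\delta\phi)=\kappa\le\EE(f)$. By \eqref{eq:inverse}, \eqref{eq:push} and \eqref{eq:comparable},
\[
C_\tau(\gamma^*,\delta\phi)\ge\sum_g\int c\,d\gamma^*_g=\frac\tau2\int_X|\nabla\phi|^2\bar f_\phi\ge\frac\tau4\int_X|\nabla\phi|^2f_+.
\]
This proves \eqref{eq:dissipation}.
\end{proof}

\section{Passage to the limit: Proof of Theorem \ref{thm:main}}\label{sec:conv}

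Step 1 below is the Taylor expansion of \cite{JKO}. In step 2 we use mollification to upgrade weak convergence to strong convergence. This is a standard device behind compactness theorems of Aubin--Lions type \cite{Sim}, and the uniform bounds reduce it here to a few lines.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{1. The approximate equation.} Let $\tau\le\tau_0$. By Proposition \ref{prop:step} and induction, the iterates exist, are unique, and have the form $f_n^\tau=e^{\phi_n-V}$ with $a\le\phi_n\le b$ and with $\phi_n$ Lipschitz for $n\ge1$. Put
\[
u^\tau:=e^Vf^\tau\in[\lambda,\Lambda],\qquad I_n:=\int_X|\nabla\phi_n|^2f_n^\tau.
\]
Since $\EE(f_n^\tau)=\int_X\phi_nf_n^\tau\in[a,b]$, summing \eqref{eq:dissipation} gives
\begin{equation}\label{eq:Fisher}
\tau\sum_{n\ge1}I_n\le4(b-a),\qquad\text{and hence}\qquad\int_0^\infty\!\!\int_X|\nabla u^\tau|^2e^{-V}dt\le4\Lambda(b-a).
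\end{equation}

Fix $\zeta\in C_c^\infty(X)$. The constants in $O(\cdot)$ will depend only on $\zeta$ and the data. Expanding $\zeta$ in \eqref{eq:EL}, and using \eqref{eq:comparable} and $|\nabla\phi_n|\le1+|\nabla\phi_n|^2$, we obtain
\begin{align*}
\int_X\zeta f_{n-1}^\tau&=\int_X(\zeta+\tau\nabla\zeta\cdot\nabla\phi_n)(f_n^\tau+\tau L\phi_n)+O(\tau^2I_n)\\
&=\int_X\zeta f_n^\tau+\tau\int_X\big(e^{-V}\nabla\zeta\cdot\nabla e^{\phi_n}+\zeta L\phi_n\big)+O\big(\tau^2(1+I_n)\big)\\
&=\int_X\zeta f_n^\tau-\tau\int_X\big(e^{\phi_n}N\zeta-\phi_nL\zeta\big)+O\big(\tau^2(1+I_n)\big),
\end{align*}
where $N\zeta:=(\Delta\zeta-\nabla V\cdot\nabla\zeta)e^{-V}$. The integration by parts in $x$ is valid because $e^{-V}\in W^{1,1}(X)$. Indeed, its pointwise gradient is integrable by \eqref{eq:VW}, and an everywhere differentiable function on an interval with integrable derivative is absolutely continuous \cite[Theorem 7.21]{Rud}. This applies on almost every line parallel to an axis.

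Both $N\zeta$ and $L\zeta$ are integrable, so the last integral in the display is $O(1)$. Summing over $1\le n\le\lceil s/\tau\rceil$ and using \eqref{eq:Fisher}, we find that for every $s\ge0$
\begin{equation}\label{eq:approx}
\int_X\zeta e^{-V}u^\tau(s)-\int_X\zeta f_0=\int_0^s\!\!\int_X\big(u^\tau N\zeta-(\log u^\tau)L\zeta\big)dt+O\big(\tau(1+s)\big).
\end{equation}

\textbf{2. Compactness.} Choose a subsequence along which the bounded functions $u^{\tau_k}$ and $\log u^{\tau_k}$ converge weakly-$*$ in $L^\infty((0,\infty)\times X)$. The right-hand side of \eqref{eq:approx} then converges for every $s$ and $\zeta$. The functions $\zeta e^{-V}$ are dense in $L^1(X)$. Hence, for \emph{every} $s\ge0$, the sequence $u^{\tau_k}(s)$ converges weakly-$*$ in $L^\infty(X)$ to some $u(s)$ with $\lambda\le u(s)\le\Lambda$. Set $f(s):=e^{-V}u(s)$. Then item ii holds and $f(0)=f_0$. Testing against $e^{-V}\in L^1(X)$ shows that $f(s)$ has mass one, so $f(s)\in\PP_2(X)$.

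Let $U_R:=(0,t_F)\times B_R\times\G$, and let $\rho_\veps$ be a standard mollifier in $x$ supported in $B_\veps$, with $\veps<1$. Since $V$ is locally bounded, \eqref{eq:Fisher} gives
\[
\|u^\tau-\rho_\veps*u^\tau\|_{L^2(U_R)}\le\veps\|\nabla u^\tau\|_{L^2(U_{R+1})}\le C_R\,\veps,
\]
with $C_R$ independent of $\tau$. For fixed $\veps$, the weak-$*$ convergence at each time shows that $\rho_\veps*u^{\tau_k}$ converges at every point. Being bounded, it converges in $L^2(U_R)$. It follows that $u^{\tau_k}$ is a Cauchy sequence in $L^2(U_R)$. Its limit equals $u(t)$ for almost every $t$, since a further subsequence converges in $L^2(B_R\times\G)$ for almost every $t$. Finally,
\[
\int_0^{t_F}\!\!\int_X|f^{\tau_k}-f|^2e^Vdt\le\Big(\sup_{B_R\times\G}e^{-V}\Big)\|u^{\tau_k}-u\|^2_{L^2(U_R)}+t_F\Lambda^2\int_{B_R^c\times\G}e^{-V}.
\]
Letting $k\to\infty$ and then $R\to\infty$ proves item i.

\textbf{3. The limit is a weak solution.} The logarithm is Lipschitz on $[\lambda,\Lambda]$, so $\log u^{\tau_k}\to\log u$ in $L^2(U_R)$ as well. The two space-time weak-$*$ limits of step 2 are therefore $u$ and $\log u=\log f+V$. In the limit, \eqref{eq:approx} becomes \eqref{eq:weak} with $r=0$, and the general case follows by subtraction. In particular $t\mapsto\int_X\zeta f(t)$ is continuous for $\zeta\in C_c^\infty(X)$. By item ii and density, it is continuous whenever $\zeta e^{-V}\in L^1(X)$, and so for all $\zeta\in C_b(X)$. Thus $f$ is weakly continuous.

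\textbf{4. Sobolev regularity.} By weak lower semicontinuity, the second bound in \eqref{eq:Fisher} holds for $u$. Since $\nabla f=e^{-V}(\nabla u-u\nabla V)$ and $e^W\le\Lambda'e^V$,
\[
\int_X(f^2+|\nabla f|^2)e^W\le\Lambda'\int_X\big(\Lambda^2+2|\nabla u|^2+2\Lambda^2|\nabla V|^2\big)e^{-V}.
\]
The right-hand side is integrable over $(0,t_F)$. This proves the weighted statement in item iii, and also the unweighted one if $W$ is bounded below.

Suppose only that $e^{-V}\in W^{1,2}(X)$. By item ii and \eqref{eq:comparable}, the functions $f$, $F:=f\nabla V$ and $G:=L\log u$ are bounded in $L^2(X)$ uniformly in time. Testing \eqref{eq:weak} with translates of $\rho_\veps$ shows that $f_\veps:=\rho_\veps*f$ satisfies
\[
\partial_tf_\veps=\divv(\nabla f_\veps+\rho_\veps*F)-\rho_\veps*G
\]
in $L^2(X)$. Multiplying by $2f_\veps$, integrating, and using Young's inequality, we get
\[
\int_0^{t_F}\|\nabla f_\veps\|_{L^2}^2\,dt\le\|f_0\|_{L^2}^2+\int_0^{t_F}\big(\|F\|_{L^2}^2+2\|f\|_{L^2}\|G\|_{L^2}\big)dt.
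\]
Letting $\veps\to0$ completes the proof.
\end{proof}

\section{Summary and discussion}\label{sec:summary}

We have derived the convergence theorem of \cite{GTM} from one concave maximization problem. The barriers enter through a truncation, the discrete equation is a first variation, and identity \eqref{eq:square} connects the maximizer to the original scheme. The argument does not require the graph to be connected. It also gives an error of order $\tau$ in the weak formulation \eqref{eq:approx}, where the estimate in \cite{GTM} is of order $\sqrt\tau$.

As in \cite{GTM}, the mobility $e^{-W}$ does not depend on the masses being exchanged. This is what makes the exchange cost dual to a fixed Dirichlet energy on the graph. The question raised there about mobilities that depend on the unknown density is not addressed by our proof.

\end{document}
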